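# Mass of cosmological perturbations on fluctuating backgrounds: hybrid and dressed metric loop quantum cosmology beyond the effective dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In loop quantum cosmology, the hybrid and dressed metric approaches assign different time-dependent masses to the primordial perturbations. For backgrounds peaked on one effective trajectory, the two masses are known to have opposite signs at a kinetically dominated bounce and to agree at low curvature. We remove the assumption of a peaked background. In the limit of large volume, we prove that the opposite signs persist for states with arbitrary relative dispersions and for any smooth non-negative potential, under an explicit condition of kinetic dominance. The agreement at low curvature does not persist. For states spread in volume, the whole hybrid mass is multiplied by a constant $\Xi>1$, which changes the spectral index, while the dressed tensor mass is unaffected. For a massless inflaton we then work at finite volume, with no semiclassical approximation. For every regular state, the ratio of the hybrid mass to its general relativistic value tends at late times to a number no smaller than $1+4\pi G/(3\langle\pi_\phi\rangle^2)$, and this bound is optimal. The same ratio tends to one for every dressed metric. It follows that no dressed metric reproduces the hybrid tensor equation.

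## I. Introduction

General relativity (GR) and inflation account for the observed primordial perturbations, but they cannot describe the epoch in which the curvature was Planckian. Loop quantum cosmology (LQC) replaces the initial singularity with a bounce and allows the perturbations to be followed through that epoch. Two widely used formalisms for this purpose are the hybrid approach [1–3] and the dressed metric approach [4,5]. In both, each mode is an oscillator with a time-dependent mass, given by expectation values on a quantum state of the background.

Elizaga Navascués, Martín de Blas, and Mena Marugán compared these masses for states peaked on a trajectory of effective LQC [6]. They showed that the masses differ, although they coincide once the background obeys GR. They also proved that, at a kinetically dominated bounce, the hybrid masses are positive and the dressed ones negative. For the scalar modes they assumed a potential with properties similar to those of a quadratic one. The analysis was later extended to the Dapor–Liegener regularization [7] and to the Starobinsky and exponential potentials [8]. Li and Singh related the difference to the choice of variables made before polymerization [9].

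All these comparisons evaluate the masses on a single effective trajectory. Less is known about other states. Reference [2] developed methods to compute the hybrid expectation values. Agullo, Ashtekar, and Gupt studied the dressed metric numerically for widely spread states and found no new features in the power spectrum [10]. Kamiński, Kolanowski, and Lewandowski pointed out that the relevant expectation values can diverge [11,12]. In a different quantization scheme, the dynamics on a quantum background is known to depend on the choice of perturbation variable [13].

The purpose of this work is to compare the two masses without assuming a peaked state. We obtain three results.

- **A.** The sign difference at the bounce holds for arbitrarily spread states at large volume, without convexity or any relation between the derivatives of the potential.
- **B.** For states spread in volume, the four masses can be computed in closed form, for any potential. This gives necessary and sufficient sign conditions, which reduce to those of Ref. [6] for zero dispersion. It also reveals a difference between the approaches that does not decay with the curvature.
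- **C.** For a massless inflaton at finite volume, no regular state removes that difference, and we find its optimal lower bound.

We neglect backreaction throughout. Our statements concern the field equations as each approach prescribes them. We do not assume that the factorization ansatz behind these equations is accurate for spread states, and we return to this point in the conclusions.

Section II collects the field equations. Section III proves A and B, Sec. IV proves C, and Sec. V contains the conclusions. We set $\hbar=c=1$ and take a flat three-torus of unit coordinate volume.

## II. Field equations for the gauge-invariant perturbations

The background has scale factor $a$ and an inflaton $\phi$ with a smooth potential $V\ge0$. We use the canonical pair $\{b,n\}=1$, with
$$
a^3=a_0^3|n|,\qquad a_0^3=4\pi G\gamma\sqrt\Delta,\qquad \rho=\rho_{\max}\sin^2b,\qquad \rho_{\max}=\frac{3}{8\pi G\gamma^2\Delta}.
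$$
Here $\gamma$ is the Immirzi parameter and $\Delta$ the area gap. Our time variable is $x=\kappa\phi$, with $\kappa=\sqrt{12\pi G}$. A dot denotes $d/dx$, and a prime the derivative with respect to conformal time. We define
$$
r=V/\rho,\qquad \xi=\sqrt{1-r},\qquad h(b,x)=\sqrt{\sin^2b-V/\rho_{\max}}=\xi\sin b .
$$
While the inflaton is monotonic we can take $\pi_\phi>0$. The effective dynamics is then
$$
\pi_\phi=\kappa nh=a^3\sqrt{2\rho}\,\xi,\qquad \dot b=-h,\qquad \frac{\dot n}{n}=c\equiv\partial_bh=\frac{\cos b}{\xi},\qquad d\eta=\frac{a^2}{\pi_\phi}d\phi. \tag{2.1}
$$
In these variables, the effective masses of Ref. [6] for the tensor (t) and scalar (s) modes read
$$
s^{(\rm t)}_{\rm eff}=\kappa^2a^2F_{\rm t},\qquad s^{(\rm s)}_{\rm eff}=\kappa^2a^2F_{\rm s},\qquad
\breve s^{(\rm t)}_{\rm eff}=-\frac{a''}{a},\qquad \breve s^{(\rm s)}_{\rm eff}=\breve s^{(\rm t)}_{\rm eff}+\mathcal V . \tag{2.2}
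$$
The breve marks the dressed metric approach, and
$$
F_{\rm t}=\tfrac29(\rho-3V),\qquad F_{\rm s}=F_{\rm t}+U_{\cos b},\qquad \mathcal V=\kappa^2a^2U_\varsigma,\qquad U_\varsigma=\ddot V+4\xi^2V+4\varsigma\xi\dot V. \tag{2.3}
$$
The prescriptions in use for $\mathcal V$ are $\varsigma=\pm1$ [6] and $\varsigma=\cos b$ [9]. We will only need $|\varsigma|\le1$.

### A. Hybrid quantization approach

The background state $\Gamma$ evolves according to $-i\partial_\phi\Gamma=\hat{\mathcal H}\Gamma$. The generator $\hat{\mathcal H}$ is a square root, exact or approximate, of the operator $\hat{\mathcal H}^{(2)}$ in the homogeneous constraint $\hat\pi_\phi^2=\hat{\mathcal H}^{(2)}$. The modes satisfy $v_k''+(k^2+s)v_k=0$, with [1–3]
$$
d\eta=\frac{\langle\hat a^2\rangle}{\langle\hat{\mathcal H}\rangle}\,d\phi,\qquad s=\frac{\langle\hat\vartheta\rangle}{\langle\hat a^2\rangle}. \tag{2.4}
$$
The operator $\hat\vartheta$ represents $a^2s_{\rm eff}$. For the tensor modes,
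$$
\hat\vartheta^{(\rm t)}=\frac{\kappa^2}{9}\left[\widehat{a^{-1}}\,\hat{\mathcal H}^{(2)}\,\widehat{a^{-1}}-4V\hat a^4\right]. \tag{2.5}
$$
The scalar operator coincides with this one when $V=0$.

### B. Dressed metric approach

The perturbations propagate on a metric with scale factor $\tilde a$ and conformal time $\tilde\eta$, given by [4,5,10]
$$
\tilde a^4=\frac{\langle\hat{\mathcal H}^{-1/2}\hat a^4\hat{\mathcal H}^{-1/2}\rangle}{\langle\hat{\mathcal H}^{-1}\rangle},\qquad d\tilde\eta=\tilde a^2\langle\hat{\mathcal H}^{-1}\rangle\, d\phi . \tag{2.6}
$$
The masses are
$$
\breve s^{(\rm t)}=-\frac{\tilde a''}{\tilde a},\qquad
\breve s^{(\rm s)}=\breve s^{(\rm t)}+\frac{\langle\hat{\mathcal H}^{-1/2}\hat a^2\hat{\mathcal V}\hat a^2\hat{\mathcal H}^{-1/2}\rangle}{\langle\hat{\mathcal H}^{-1/2}\hat a^4\hat{\mathcal H}^{-1/2}\rangle}. \tag{2.7}
$$
We include the potential in $\hat{\mathcal H}$, as is needed to recover Eq. (2.2) on peaked states. Writing $\ell=\ln\tilde a$ and $\omega=d\tilde\eta/dx$, the chain rule gives
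$$
\omega^2\breve s^{(\rm t)}=-\ddot\ell-\dot\ell^2+\dot\ell\,\dot\omega/\omega. \tag{2.8}
$$

## III. Time-dependent masses for spread states

### A. The limit of large volume

We first specify states whose volume is large but whose relative dispersions are arbitrary. The Hilbert space is $L^2(S^1,db)$, with $\hat n=-i\partial_b$. We write $n=N\lambda$ and let $N\to\infty$. We denote by ${\rm Op}(f)$ the semiclassical quantization of a function $f(b,\lambda)$, with small parameter $1/N$ [14].

Fix a closed interval of $x$, and a compact set $\mathcal K$ of initial data with $\lambda>0$ and $0<b<\pi$. We require that the trajectories (2.1) issuing from $\mathcal K$ satisfy $\rho>V$ on the interval, so that the inflaton is a good clock. We consider normalized initial states $\Gamma_N$ with two properties:

1. If $f=1$ near $\mathcal K$, then $\Gamma_N-{\rm Op}(f)\Gamma_N=O(N^{-\infty})$ in every Sobolev norm.
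2. There is a probability measure $\mu$ on $\mathcal K$ such that $\langle{\rm Op}(f)\rangle\to\int f\,d\mu$ for all smooth $f$ of compact support.

Given the first property, the second always holds along a subsequence ([14], Chap. 5). Effective LQC is the case in which $\mu$ is a point mass.

We extend $h$ smoothly to the circle, leaving it unchanged near the trajectories, and take
$$
\hat{\mathcal H}=\tfrac\kappa2(\hat nh+h\hat n),\qquad \hat{\mathcal H}^2=\kappa^2\left[\hat nh^2\hat n-\tfrac12h\,\partial_b^2h-\tfrac14(\partial_bh)^2\right].
$$
Near the trajectories, $\hat{\mathcal H}^2$ therefore equals $\kappa^2\hat n\sin^2b\,\hat n-2V\hat a^6$ up to a bounded term. Inverse powers of operators are understood as microlocal ones, that is, with an infrared regularization that leaves their symbols unchanged near the trajectories. The remaining factor orderings and the inverse volume corrections do not affect the leading order in $N$.

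With this generator, the evolution equation is $\partial_x\Gamma=h\,\partial_b\Gamma+\frac12(\partial_bh)\Gamma$. It transports half-densities along the flow $\dot b=-h$, and the lift of this flow to phase space is Eq. (2.1). By the invariance of the symbol calculus under changes of variables ([14], Chaps. 9 and 14), the Heisenberg evolution of ${\rm Op}(f)$ is, up to $O(1/N)$, the quantization of $f$ composed with the flow. Hence each expectation value in Sec. II, divided by its power of $N$, converges uniformly to the $\mu$-average of its effective expression. The same holds for its $x$-derivatives, because these are expectation values of operators whose symbols are the total derivatives along the flow.

In the rest of this section, brackets denote these averages. Strict inequalities proved for them hold for all sufficiently large $N$.

### B. Signs of the masses

Let an overbar denote the weighted mean $\bar f=\langle a^4f\rangle/\langle a^4\rangle$, and define
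$$
\breve\Xi=\langle\pi_\phi\rangle\langle\pi_\phi^{-1}\rangle\ge1 .
$$

**Result A.** *The following statements hold for any measure $\mu$.*

*(i) At every instant, $s^{(\rm t)}$ has the sign of $\bar\rho-3V$. The mass $s^{(\rm s)}$ is positive if either of the following quantities is positive (the second one requires $V>0$):*
$$
\tfrac29(\bar\rho-3V)+\ddot V+\frac{4V(\bar\rho-V)}{\rho_{\max}}-4|\dot V|\sqrt{1-\frac{\bar\rho}{\rho_{\max}}}, \tag{3.1}
$$
$$
\tfrac29(\bar\rho-3V)+\ddot V-\left(1-\frac{\bar\rho}{\rho_{\max}}\right)\frac{\dot V^2}{V}. \tag{3.2}
$$

*(ii) Suppose that at some instant, on the support of the evolved measure,*
$$
V,\ |\dot V|,\ |\ddot V|\le\delta\rho,\qquad\text{with}\qquad \delta\,\breve\Xi\le\tfrac1{25}. \tag{3.3}
$$
*Then both hybrid masses are positive. If the dressed scale factor is stationary at that instant, it has a strict local minimum there and both dressed masses are negative.*

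We begin with the hybrid case. Equation (2.4) gives
$$
s^{(\rm t)}=\kappa^2\frac{\langle a^4\rangle}{\langle a^2\rangle}\,\bar F_{\rm t},\qquad s^{(\rm s)}=\kappa^2\frac{\langle a^4\rangle}{\langle a^2\rangle}\,\bar F_{\rm s}.
$$
Since $V$ depends only on $x$, the tensor statement follows. For the scalar mass, we have $\xi^2\ge(\rho-V)/\rho_{\max}$ and
$$
\left|\overline{\xi\cos b}\right|^2\le\overline{\cos^2b}=1-\bar\rho/\rho_{\max}.
$$
So $\bar F_{\rm s}$ is bounded below by (3.1). Completing the square in $\xi$ gives instead
$$
4V\xi^2+4\xi\dot V\cos b\ge-\cos^2b\;\dot V^2/V,
$$
whose mean leads to (3.2). Finally, under condition (3.3) we have $\delta\le1/25$. Then $F_{\rm t}>0$, and
$$
F_{\rm s}/\rho\ge\tfrac29+\left(4\xi^2-\tfrac23\right)r-5\delta\ge\tfrac1{45}.
$$

For the dressed metric, let
$$
p_1=\frac{\dot V}{2\rho\xi^2},\qquad p_2=\frac{\ddot V}{2\rho\xi^2}.
$$
Using $h\,\partial_b^2h=\cos2b-c^2$, $\partial_xh=-p_1h$, and $2\rho\xi^2=\pi_\phi^2/a^6$, we obtain from Eq. (2.1)
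$$
\frac{\dot\pi_\phi}{\pi_\phi}=-p_1,\qquad \dot c=1-(1-2r)c^2+cp_1,\qquad \dot p_1=p_2+2p_1(p_1+c).
$$
Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_0$ be the normalized averages with weights $a^4/\pi_\phi$ and $1/\pi_\phi$, respectively. Since $4\ell=\ln\langle a^4/\pi_\phi\rangle-\ln\langle1/\pi_\phi\rangle$, we get
$$
4\dot\ell=\langle\tfrac43c+p_1\rangle_1-\langle p_1\rangle_0,
$$
$$
4\ddot\ell=\left\langle\tfrac43\dot c+\dot p_1+(\tfrac43c+p_1)^2\right\rangle_1-\langle\tfrac43c+p_1\rangle_1^2-\langle\dot p_1+p_1^2\rangle_0+\langle p_1\rangle_0^2 .
$$
Where $\dot\ell=0$, the two squared averages cancel, and
$$
4\ddot\ell=\tfrac43+\left\langle(\tfrac49+\tfrac83r)c^2+6cp_1+p_2+3p_1^2\right\rangle_1-\left\langle2cp_1+p_2+3p_1^2\right\rangle_0 .
$$
Condition (3.3) implies $\xi^2\ge24/25$, $|c|<1.03$, and $|p_1|,|p_2|\le25\delta/48\le1/48$. Dropping the non-negative terms in the first average, we find
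$$
4\ddot\ell\ge\frac43-\frac{8\times1.03}{48}-\frac2{48}-\frac3{48^2}>1 .
$$
By Eq. (2.8), $\omega^2\breve s^{(\rm t)}=-\ddot\ell<-1/4$.

For the scalar mass, Eqs. (2.6) and (2.7) give
$$
\omega^2\left(\breve s^{(\rm s)}-\breve s^{(\rm t)}\right)=\langle\pi_\phi^{-1}\rangle\langle\pi_\phi Y\rangle,\qquad Y=\frac{U_\varsigma}{2\rho\xi^2}=p_2+2r+4\varsigma\xi p_1 .
$$
We have $|Y|\le(125/48+2)\delta\le5\delta$, so the right-hand side is at most $5\delta\breve\Xi\le1/5$. Therefore $\omega^2\breve s^{(\rm s)}<-1/20$, which completes the proof.

At the bounce of a peaked state, $\bar\rho=\rho_{\max}$ and (3.1) equals $\bar F_{\rm s}$. It is then the polynomial of Ref. [6], with roots
$$
V=\frac{5\pm\sqrt{33+8\gamma^2\Delta V_{,\phi\phi}}}{12}\,\rho_{\max}.
$$
The hybrid results of that work are thus a particular case of (i), which also applies away from the bounce. For instance, (3.2) shows that for $V=m^2\phi^2/2$ both hybrid masses are positive whenever $8\pi G(\bar\rho-3V)>3m^2$, whatever the dispersions.

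### C. States spread in volume

Suppose now that $\mu$ is supported on $b=b_0$, with an arbitrary distribution of $\lambda$. An example is
$$
\Gamma_N(n)\propto g(n/N)\,e^{-inb_0},\qquad g\in C_c^\infty(0,\infty).
$$
Let $M_p=\int\lambda^pd\mu$, and let a star label the effective trajectory with initial data $b=b_0$ and $\lambda=1$.

**Result B.** *For any potential, and in the conformal time $\eta_*$, the hybrid tensor and scalar equations are*
$$
v_k''+\left[\frac{M_{2/3}^2}{M_1^2}k^2+\Xi\,s_*\right]v_k=0,\qquad \Xi=\frac{M_{2/3}M_{4/3}}{M_1^2}. \tag{3.4}
$$
*The dressed scalar equation is*
$$
q_k''+\left[M_{1/3}M_{-1}k^2+\breve s_*^{(\rm t)}+\breve\Xi\,\mathcal V_*\right]q_k=0,\qquad \breve\Xi=M_1M_{-1}, \tag{3.5}
$$
*and the dressed tensor equation is obtained by omitting $\mathcal V_*$. Both $\Xi$ and $\breve\Xi$ exceed one unless the relative dispersion of the volume vanishes.*

Indeed, the equation for $b$ does not contain $n$, and the equation for $n$ is linear. All the trajectories therefore share $b(x)$, and have $a^3=\lambda a_*^3$ and $\pi_\phi=\lambda\pi_{\phi*}$. Equation (2.4) gives
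$$
d\eta=\frac{M_{2/3}}{M_1}d\eta_*,\qquad s=\frac{M_{4/3}}{M_{2/3}}s_* .
$$
Equations (2.6) and (2.7) give
$$
\tilde a^4=\frac{M_{1/3}}{M_{-1}}a_*^4,\qquad d\tilde\eta=\sqrt{M_{1/3}M_{-1}}\,d\eta_*,\qquad \breve s^{(\rm s)}-\breve s^{(\rm t)}=\frac{M_1}{M_{1/3}}\mathcal V_* .
$$
Changing time to $\eta_*$ yields Eqs. (3.4) and (3.5). The last assertion is the Cauchy–Schwarz inequality.

The constants in front of $k^2$ can be absorbed in the normalization of the comoving wavenumber. The factors $\Xi$ and $\breve\Xi$ cannot, and they have two consequences.

First, three of the four masses keep their effective sign at all times, but the dressed scalar mass need not. At the bounce, $\breve s_*^{(\rm t)}=-\frac23\kappa^2a_*^2(\rho_{\max}-V)$, so
$$
\breve s^{(\rm s)}_{\rm B}<0\quad\Longleftrightarrow\quad \breve\Xi\left(\ddot V+4\xi^2V+4\varsigma\xi\dot V\right)<\tfrac23(\rho_{\max}-V). \tag{3.6}
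$$
For a constant potential this reads $V<\rho_{\max}/(6\breve\Xi)$. The threshold $\rho_{\max}/6$ of Ref. [6] is thus lowered by the fluctuations, and a sufficiently spread state reverses the sign for any $V>0$. In particular, the factor $\breve\Xi$ cannot be removed from condition (3.3), and the number $1/25$ there cannot be raised to $1/6$.

Second, $\Xi$ multiplies the entire hybrid mass, including its general relativistic part. Consider power-law inflation with $\rho/\rho_{\max}$ negligible and $\varsigma=1$. Then $\mathcal V_*=0$, and all the effective masses equal $-(\nu_0^2-1/4)/\eta_*^2$, with $\nu_0>3/2$. The dressed equations are Bessel equations of index $\nu_0$. The hybrid equations have index $\nu$, where
$$
\nu^2=\tfrac14+\Xi\left(\nu_0^2-\tfrac14\right).
$$
For modes that start in the Bunch–Davies state, the super-Hubble spectrum at a fixed time scales as $k^{3-2\nu}$. Hence the hybrid spectral indices are
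$$
n_s-1=n_t=3-\sqrt{1+\Xi\,(4\nu_0^2-1)}\ \le\ 3-\sqrt{1+8\Xi}. \tag{3.7}
$$
As an illustration, a (widely truncated) log-normal volume distribution with relative dispersion $d$ has $\Xi=(1+d^2)^{1/9}$. For $d=1$, Eq. (3.7) gives $n_s-1\lesssim-0.10$, about three times the observed departure from scale invariance [15]. The dressed indices do not change.

## IV. Time-dependent masses at finite volume

The previous section leaves open whether some special state could restore the agreement at late times. We now settle this for $V=0$, without taking any limit of the states. The tensor and scalar masses then coincide within each approach.

We use the operators of the hybrid approach in Ref. [3], on the lattice $n=1,2,\dots$. With $J_+|n\rangle=\sqrt{n(n+1)}\,|n+1\rangle$ and $J_-=J_+^\dagger$, they are
$$
\hat{\mathcal H}^{(2)}=\kappa^2K^2,\qquad K=\frac{J_+-J_-}{2i},\qquad \widehat{a^{-1}}=\frac{w(n)}{a_0},\qquad 0<w(n)=n^{-1/3}\left[1+O(n^{-2})\right].
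$$
This lattice is the union of two superselection sectors of $K^2$.

We evolve with the root $\hat{\mathcal H}=\kappa K$, as in Refs. [16,17], so that $\Gamma_x=e^{ixK}\Gamma$ solves the constraint exactly. The root $\kappa|K|$ generates a slowly decaying tail in the volume, which makes the expectation values infinite [11,12] (see Ref. [18] for the dependence of this problem on the prescription). The two evolutions differ in norm by at most twice the norm of the negative-frequency part of $\Gamma$.

We call a state *regular* if it decays faster than any power of $n$, and denote the space of such states by $\mathcal S$. This is the space of smooth vectors of the $su(1,1)$ representation generated by $n$ and $J_\pm$, so it is invariant under the generators and under $e^{ixK}$. We take a normalized $\Gamma\in\mathcal S$ with $E=\langle K\rangle=\langle\pi_\phi\rangle/\kappa>0$.

The dressed metric (2.6) depends on the state only through the evolving vector $\chi_x\propto\hat{\mathcal H}^{-1/2}\Gamma_x$ and a constant. Explicitly,
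$$
\tilde a^4=a_0^4\langle\chi_x,n^{4/3}\chi_x\rangle,\qquad \omega\propto\tilde a^2 .
$$
Since fractional powers of $K$ do not preserve $\mathcal S$, we let $\chi$ be *any* normalized regular vector, not necessarily related to $\Gamma$.

In GR, a massless inflaton gives the mass $1/(4\eta^2)$. Both effective masses have this asymptotic form.

**Result C.** *For all regular states, the hybrid mass is positive at all times, while the dressed scale factor has a minimum at which $\breve s\le0$. As $x\to\pm\infty$,*
$$
4\tilde\eta^2\,\breve s\to1,\qquad 4\eta^2s\to\Xi_\pm,\qquad \Xi_\pm\ge1+\frac1{9E^2}=1+\frac{4\pi G}{3\langle\pi_\phi\rangle^2}. \tag{4.1}
$$
*The bound is optimal: for every $E_0>0$ there are regular states with $E\to E_0$ and $\Xi_+\to1+1/(9E_0^2)$, and likewise for $\Xi_-$.*

### A. Asymptotics of the volume

Let $L=(J_++J_-)/2$ and $P_\pm=(n\pm L)/2$. From $i[n,K]=L$ and $i[L,K]=n$ we obtain
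$$
e^{-ixK}P_\pm e^{ixK}=e^{\pm x}P_\pm,\qquad e^{-ixK}n\,e^{ixK}=e^xP_++e^{-x}P_- . \tag{4.2}
$$
The unitary operator $(-1)^n$ interchanges $P_\pm$ and reverses $K$. It therefore suffices to study $x\to+\infty$.

We identify $|n\rangle$ with the Laguerre function $(-1)^{n-1}\sqrt{y/n}\,e^{-y/2}L^{(1)}_{n-1}(y)$ in $L^2(\mathbb R_+,dy)$. The Laguerre recurrence relations and differential equation give
$$
P_+=\frac y4,\qquad P_-=-\partial_y\,y\,\partial_y+\frac1{4y},\qquad K=i\left(y\partial_y+\tfrac12\right).
$$
Hence $P_\pm\ge0$, neither $P_+$ nor $K$ has a kernel, and $C_c^\infty(\mathbb R_+)\subset\mathcal S$. In addition, $\langle P_+^{-1}\rangle\le16\langle P_-\rangle<\infty$ on $\mathcal S$.

We claim that, for $\zeta\in\mathcal S$ and $-1<p<2$,
$$
\lim_{x\to\infty}e^{-px}\langle\zeta_x,n^p\zeta_x\rangle=\langle\zeta,P_+^p\zeta\rangle. \tag{4.3}
$$
By Eq. (4.2), the expression under the limit is $\langle\zeta,R_x^p\zeta\rangle$, with $R_x=P_++e^{-2x}P_-$. The operators $R_x$ converge to $P_+$ on the common core $\mathcal S$, and hence in the strong resolvent sense ([19], Theorem VIII.25). Their spectral measures in $\zeta$ then converge weakly. The second moments $\|R_x\zeta\|^2$ are bounded for $x\ge0$. The moments of order $-1$ are bounded by $\langle\zeta,P_+^{-1}\zeta\rangle$, because $R_x\ge P_+$. So the $p$th power is uniformly integrable, and Eq. (4.3) follows.

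### B. Dressed metric mass

Let $D(x)=\langle\chi_x,n^{4/3}\chi_x\rangle$. Its derivatives are sums of matrix elements of $n^{4/3}$ between evolved regular vectors, because $\dot\chi_x=(iK\chi)_x$. By Eq. (4.3) and polarization, $e^{-4x/3}D^{(j)}$ has a finite limit $d_j$ for $j=0,1,2$, with $d_0>0$. L'Hôpital's rule gives $d_j=(4/3)^jd_0$. Therefore $\dot\ell\to1/3$ and $\ddot\ell\to0$.

Since $\omega\propto\tilde a^2$, Eq. (2.8) becomes
$$
\omega^2\breve s=\dot\ell^2-\ddot\ell\ \to\ \tfrac19 .
$$
Moreover, $\omega$ is asymptotically proportional to $e^{2x/3}$, so $\tilde\eta/\omega\to3/2$. This proves that $4\tilde\eta^2\breve s\to1$. As $\tilde a$ diverges in both directions, it attains a minimum, and there $\omega^2\breve s=-\ddot\ell\le0$.

### C. Hybrid mass

Define $A(x)=\langle\Gamma_x,n^{2/3}\Gamma_x\rangle$ and $B(x)=\|Kw\Gamma_x\|^2$. Equations (2.4) and (2.5) give
$$
\frac{d\eta}{dx}=\frac{a_0^2A}{\kappa^2E},\qquad s\left(\frac{d\eta}{dx}\right)^2=\frac{AB}{9E^2}. \tag{4.4}
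$$
Since $K$ and $w$ have no kernel, $s>0$. By Eq. (4.3), $e^{-2x/3}A\to\|P_+^{1/3}\Gamma\|^2$, and hence $\eta/(d\eta/dx)\to3/2$.

To treat $B$, note that the only nonzero matrix elements of $[K,n^{-1/3}]$ are those between $n$ and $n+1$. Both are equal to
$$
\frac{\sqrt{n(n+1)}}{2i}\left[n^{-1/3}-(n+1)^{-1/3}\right].
$$
Thus $[K,n^{-1/3}]=-\frac i3n^{-4/3}L$, up to a tridiagonal matrix with entries $O(n^{-4/3})$. The operator $K(w-n^{-1/3})$ is a matrix of the same type. Using $L=n-2P_-$, we arrive at
$$
Kw=n^{-1/3}\left(K-\tfrac i3\right)+\tfrac{2i}3\,n^{-4/3}P_-+T,\qquad \|T\zeta\|\le C\|n^{-4/3}\zeta\| ,
$$
for some constant $C$.

The last two terms are negligible on $\Gamma_x$. Indeed, since $n\ge1$, Eqs. (4.2) and (4.3) give
$$
\|n^{-4/3}P_-\Gamma_x\|\le e^{-x}\|P_-\Gamma\|,\qquad \|n^{-4/3}\Gamma_x\|^2\le\langle\Gamma_x,n^{-5/6}\Gamma_x\rangle=O(e^{-5x/6}).
$$
Both norms are $o(e^{-x/3})$. For the first term we apply Eq. (4.3) with $\zeta=(K-i/3)\Gamma$ and $p=-2/3$. The result is
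$$
e^{2x/3}B\to\left\|P_+^{-1/3}(K-\tfrac i3)\Gamma\right\|^2 .
$$
Equation (4.4) then shows that $4\eta^2s$ converges to
$$
\Xi_+=\frac1{E^2}\left\|P_+^{1/3}\Gamma\right\|^2\left\|P_+^{-1/3}(K-\tfrac i3)\Gamma\right\|^2 . \tag{4.5}
$$
By the Cauchy–Schwarz inequality,
$$
E^2\,\Xi_+\ge\left|\langle\Gamma,(K-\tfrac i3)\Gamma\rangle\right|^2=E^2+\tfrac19 ,
$$
which is the bound (4.1).

To prove optimality, set $u=\ln y$ and $\Gamma\propto y^{-1/6}\Phi(u)$. With $Z=\int e^{2u/3}|\Phi|^2du$, we have
$$
E-\frac i3=\frac iZ\int e^{2u/3}\,\Phi^*\partial_u\Phi\,du,\qquad
E^2\,\Xi_+=\frac1{Z^2}\int e^{4u/3}|\Phi|^2du\int|\partial_u\Phi|^2du .
$$
Choose $\Phi=\exp[-(1+3iE_0)e^{2u/3}]$. Then
$$
Z=\tfrac34,\qquad \int e^{4u/3}|\Phi|^2du=\tfrac38,\qquad \partial_u\Phi=-\tfrac23(1+3iE_0)\,e^{2u/3}\Phi .
$$
It follows that $E=E_0$ and $E^2\Xi_+=E_0^2+1/9$. To obtain regular states, multiply $\Phi$ by $\theta(u/R)$, where $\theta$ is smooth, compactly supported, and equal to one near the origin. All the integrals converge to their previous values as $R\to\infty$, because the square of the derivative of the cutoff contributes only $O(1/R)$. This completes the proof of Result C.

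### D. Inequivalence of the two approaches

The number one in Eq. (4.1) is a threshold. Kneser's theorem states that, if $\liminf_{\eta\to\infty}4\eta^2s>1$, every real solution of $v''+sv=0$ has arbitrarily large zeros [20]. By Result C, this is so for the hybrid mass of every regular state. In contrast, the $k=0$ tensor equation on any dressed metric has the positive solution $\tilde a$.

Consequently, *there is no positive function $z$ such that the hybrid mass equals $-z''/z$ on a half-line of late times.* Rescalings of the field and reparametrizations of time that are independent of $k$ preserve the zeros of solutions. So none of them turns the hybrid tensor equations into those of a massless, minimally coupled field on a homogeneous and isotropic metric. This excludes every dressed metric, whatever state or factor ordering is used to define it.

## V. Conclusions

We have compared the hybrid and dressed metric masses without assuming that the background is peaked on an effective trajectory. The opposite signs at the bounce found in Ref. [6] survive. At large volume they hold for arbitrary relative dispersions and any smooth non-negative potential that satisfies condition (3.3). That condition must involve the fluctuations, since they can reverse the sign of the dressed scalar mass at an arbitrarily kinetically dominated bounce.

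The agreement of the two approaches at low curvature does not survive. For states spread in volume, the hybrid mass carries the constant factor $\Xi$ at all times, including inflation. For a massless inflaton, the analogous factor exceeds one for every regular state. Its optimal lower bound refers to the standard ordering (2.5) and is tiny for large $\langle\pi_\phi\rangle$. For spread states, the excess is instead set by the relative dispersions and remains finite at infinite volume.

The origin of the effect lies in the variables that are held fixed when averaging over the background. The dressed metric approach averages the Hamiltonian of the unscaled tensor mode, for which a constant is a $k=0$ solution on every background. The hybrid approach averages after multiplying that mode by the fluctuating scale factor, and this solution is lost.

Each trajectory in the ensemble of Sec. III C separately has the general relativistic tilt. We therefore read Eq. (3.7) as a quantitative limit on the use of the factorized hybrid ansatz, which was proposed for peaked states, rather than as a prediction of the full constrained theory. To reproduce the general relativistic spectral index near de Sitter expansion with accuracy $\epsilon$, one needs $\Xi-1\lesssim3\epsilon/4$.

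Our results with a potential hold at leading order in the volume, on intervals where the inflaton is monotonic. The exact results at finite volume require a vanishing potential and the root $\hat{\mathcal H}=\kappa K$. An exact treatment with a potential, and the inclusion of backreaction, remain open.
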